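\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fdt}{{\rm fdt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Spherical spin glasses in a field]{Limiting dynamics of spherical spin
glasses in a magnetic field: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zamfir proved that the magnetization, response, correlation and overlap of the
Langevin dynamics of a spherical spin glass in a magnetic field converge to the
solution of a closed integro-differential system, and that this solution reaches
the FDT regime when the temperature is high or the field is strong. We give
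short, self-contained proofs, under weaker hypotheses. The system follows from
one Gaussian integration by parts in the disorder. The FDT regime follows from
the uniqueness of solutions defined for all real times.
\end{abstract}

\maketitle

\section{Introduction}

The spherical mixed $p$-spin model is one of the few glassy systems whose
dynamics is described, for large system size, by finitely many closed equations.
Fix $m\ge2$ and let
\[
H(x)=-\sum_{p=1}^m\frac{a_p}{p!}\sum_{1\le i_1,\dots,i_p\le N}
J_{i_1\dots i_p}x^{i_1}\cdots x^{i_p},\qquad x\in\R^N .
\]
The couplings are symmetric in their indices and are otherwise independent
centered Gaussians, of variance $N^{1-p}\prod_j l_j!$, where the $l_j$ are the
multiplicities of the indices. Thus
\[
\E H(x)H(\tilde x)=N\nu\big(\ip{x}{\tilde x}/N\big),\qquad
\nu(r)=\sum_{p=1}^m\frac{a_p^2}{p!}r^p .
\]
With inverse temperature $\beta$, field $h\ge0$, and a confining potential $f$
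in place of the spherical constraint, the Langevin dynamics is
\begin{equation}\label{sde}
dx_t=dB_t-f'(|x_t|^2/N)\,x_t\,dt-\beta\nabla H(x_t)\,dt+h\mathbf 1\,dt ,
\end{equation}
where $B$ is a standard Brownian motion and $\mathbf 1=(1,\dots,1)$. Let
$\tilde x$ be a replica with the same disorder and starting point, driven by an
independent Brownian motion $\tilde B$. The quantities of interest are
\begin{gather*}
M_N(s)=\tfrac1N\ip{x_s}{\mathbf 1},\qquad
\chi_N(s,t)=\tfrac1N\ip{x_s}{B_t},\qquad
C_N(s,t)=\tfrac1N\ip{x_s}{x_t},\\
Q_N(s,t)=\tfrac1N\ip{x_s}{\tilde x_t},\qquad
L_N(s,t)=\tfrac1N\ip{\E_Bx_s}{\E_Bx_t},
\end{gather*}
where $\E_B$ averages over the Brownian motions only.

For $h=0$ the limiting equations were predicted in \cite{CHS,CK} and proved by
Ben Arous, Dembo and Guionnet \cite{BDG}. Dembo, Guionnet and Mazza \cite{DGM}
passed to the hard constraint and established the fluctuation-dissipation (FDT)
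regime at high temperature. Zamfir \cite{Z} extended both works to $h>0$, and
his results are the ones we reprove. In \cite{BDG,Z} the law of the disorder
given the trajectory is computed by Girsanov's theorem. This leads to an implicit
system for several auxiliary functions, from which the equations are then
extracted. In \cite{DGM,Z} the long time analysis uses the expansion of the
response over non-crossing pairings from \cite{GM}, and a contraction on
invariant sets of functions. Later work on spherical models
\cite{DS1,DS2,S,AB} builds on these papers. For other models, limiting equations
have been obtained by discretizing time \cite{F} and by a cavity method \cite{D}.

Our derivation rests on the Jacobian $A(s,u)=\partial x_s/\partial x_u$. One
integration by parts in the disorder expresses the mean force through $\tr A$,
and gives the equations in their final form. The trace enters linearly, so we
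need neither its concentration nor a separate computation of its evolution.
One integration by parts in $B$ identifies it with the response. No stochastic
calculus is used. For the FDT regime, we show that the system has at most one
suitably bounded solution defined for all real times. That solution must be
stationary, and it attracts the time shifts of the original one. A single
argument covers high temperature and strong field.

The tools are classical. Expressing correlations with a Gaussian force through
response functions is the Furutsu--Novikov formula of physics \cite{No}.
Integration by parts in the disorder is standard for static spin glasses (see
e.g.\ \cite{Ch}), and Malliavin calculus is applied to asymmetric Langevin
dynamics in \cite{AH}. Limits of time shifts are a familiar device in dynamical
systems. From \cite{BDG,DGM,Z} we keep the outline of self-averaging,
compactness and uniqueness, the first-zero argument for positivity, and the idea
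of treating the memory terms as a perturbation. We use no result of these papers.

\section{Main Results}

We assume that $f'$ is locally Lipschitz on $[0,\infty)$ and that, for some
$a,\delta>0$,
\begin{equation}\label{fcond}
\inf_{\rho\ge0}\{f'(\rho)-a\rho^{m/2+\delta-1}\}>-\infty .
\end{equation}
The point $x_0$ is independent of $(J,B,\tilde B)$. We assume that
$C_N(0,0)\to K(0)>0$ and $M_N(0)\to M(0)$ almost surely, for non-random $K(0)$
and $M(0)$, and that each moment of $C_N(0,0)$ is bounded in $N$. The hypotheses
of \cite{Z} imply these. We do not need its concentration hypothesis on $x_0$,
nor its upper bound on $f'$.

Let $\Gamma=\{(s,t):0\le t\le s\}$. The unknowns are a continuous function $M$,
continuous symmetric functions $C,Q$ with $Q(0,0)=C(0,0)$, and a function $R$
which is continuous on $\Gamma$, zero off $\Gamma$, and has $R(t,t)=1$. Put
$K(s)=C(s,s)$ and $\psi(r)=\nu'(r)+r\nu''(r)$. Given a function $\mu$ and a
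constant $k\ge0$, define
\begin{gather*}
\Sigma(s,u)=\beta^2\nu''(C(s,u))R(s,u),\qquad
\cL U(s)=-\mu(s)U(s)+\int_0^s\Sigma(s,u)U(u)\,du,\\
S(s)=\frac k2+hM(s)+\beta^2\int_0^s\psi(C(s,u))R(s,u)\,du .
\end{gather*}
On functions of two times, $\cL$ acts in the first. The equations, understood in
integrated form, are
\begin{align}
M'(s)&=\cL M(s)+h,\label{eM}\\
\partial_1R(s,t)&=\cL R(s,t)\qquad(s\ge t),\label{eR}\\
\partial_1C(s,t)&=\cL C(s,t)+\beta^2\int_0^t\nu'(C(s,u))R(t,u)\,du+hM(t)
 +k1_{s<t}R(t,s),\label{eC}\\
\partial_1Q(s,t)&=\cL Q(s,t)+\beta^2\int_0^t\nu'(Q(s,u))R(t,u)\,du+hM(t),
 \label{eQ}\\
K'(s)&=-2\mu(s)K(s)+2S(s).\label{eK}
\end{align}
The \emph{soft system} is \eqref{eM}--\eqref{eK} with $k=1$ and $\mu=f'(K)$. The
\emph{hard system} of radius $r$ is \eqref{eM}--\eqref{eK} with $K\equiv r$, so
that $\mu=S/r$. Each uniqueness statement below holds even if \eqref{eC} is
imposed only for $s>t$.

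The following four statements contain Proposition 2.2 and Theorems 2.3--2.5 of
\cite{Z}, in that order.

\begin{prop}\label{soft}
Equation \eqref{sde} has a unique strong solution, and the soft system has a
unique solution with the given $K(0)$ and $M(0)$. Let
$\chi(s,t)=\int_0^tR(s,u)du$. For every $T<\infty$,
\[
(M_N,\chi_N,C_N,Q_N,L_N)\longrightarrow(M,\chi,C,Q,Q)
\]
uniformly for times in $[0,T]$, almost surely and in every $L^p$, $p<\infty$.
The functions $M,K,Q$ are continuously differentiable, and so are $R,C$ on
$\Gamma$. The kernels $C,Q$ are non-negative definite, and for $t_1\le t_2\le s$,
\begin{equation}\label{cs}
M(s)^2\le K(s),\quad Q(s,t)^2\le K(s)K(t),\quad
\Big|\int_{t_1}^{t_2}R(s,u)du\Big|^2\le K(s)(t_2-t_1).
\end{equation}
\end{prop}

\begin{theo}\label{hard}
Fix $r>0$, $\alpha\in[0,1]$ and an integer $\ell>m/4$. Let
\[
f_L(x)=L(x-r)^2+f_0(x),\qquad
f_0(x)=\frac1{4\ell}\Big(\frac xr\Big)^{2\ell}+\frac{\alpha hx}r .
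\]
As $L\to\infty$, the solution of the soft system with $f=f_L$, $K(0)=r$ and
$M(0)=\alpha\sqrt r$ converges, locally uniformly, to the unique solution of the
hard system with radius $r$, $k=1$ and $M(0)=\alpha\sqrt r$. This solution has
the regularity and the properties listed in Proposition \ref{soft}. Moreover
$0\le C,Q\le r$, $0\le M\le\sqrt r$ and $0\le R\le1$.
\end{theo}

\begin{theo}\label{pure}
Let $(M_r,R_r,C_r,Q_r)$ be the solution in Theorem \ref{hard} for the field
$hr^{(m-1)/2}$, and let $b=r^{1-m/2}$. As $r\to\infty$,
\[
\big(r^{-1/2}M_r(bs),\ R_r(bs,bt),\ r^{-1}C_r(bs,bt),\ r^{-1}Q_r(bs,bt)\big)
\]
converges, locally uniformly, to the unique solution of the hard system with
radius $1$, $k=0$, field $h$, $M(0)=\alpha$, and $a_m^2x^m/m!$ in place of $\nu(x)$.
\end{theo}

\begin{theo}\label{FDT}
Let $(M,R,C,Q)$ solve the hard system with $r=k=1$ and $M(0)\in[0,1]$. Suppose
\begin{equation}\label{region}
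100\,\beta\sqrt{\psi(1)+\psi'(1)}\le\tfrac12+h .
\end{equation}
Then the equation
\begin{equation}\label{fdtQ}
q=4(1-q)^2\big[\beta^2\nu'(q)+h^2\big]
\end{equation}
has exactly one root $q$ in $[0,1]$, and $2h(1-q)\le1$. With
$\phi(x)=\frac1{2(1-q)}+2\beta^2(\nu'(x)-\nu'(q))$, the equation
\begin{equation}\label{fdtC}
D'(s)=-\int_0^s\phi(D(v))D'(s-v)\,dv-\tfrac12,\qquad D(0)=1,
\end{equation}
has exactly one continuously differentiable $[0,1]$-valued solution $C^\fdt$.
For every $\tau\ge0$, as $t\to\infty$,
\begin{align*}
M(t)&\to2h(1-q), & Q(t+\tau,t)&\to q,\\
C(t+\tau,t)&\to C^\fdt(\tau), &
R(t+\tau,t)&\to R^\fdt(\tau)=-2(C^\fdt)'(\tau).
\end{align*}
Both $R^\fdt$ and $C^\fdt-q$ are non-negative and decay exponentially.
\end{theo}

With $\gamma_0=(100\sqrt{\psi(1)+\psi'(1)})^{-1}$, the region \eqref{region}
contains $\{\beta<\gamma_0h\}$ and $\{\beta<\gamma_0/2\}$. It therefore covers
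both cases of \cite[Theorem 2.5]{Z}, and the assumptions $\nu'(0)=0$ and
$M(0)>0$ made there are not needed. We have corrected two misprints in that
statement. Its proof and its conclusions refer to $\mu=\frac12+\cdots$, which is
$k=1$, and the interval containing $q$ should be $[(1-\frac1{2h})\vee0,1]$. Note
also that $C$ is differentiable only on each side of the diagonal, since by
\eqref{eC} its derivative jumps there.

In the proofs we absorb $\beta$ into the $a_p$. Thus $\beta=1$, and $\nu$ stands
for $\beta^2\nu$.

\section{Limiting Soft Spherical Dynamics}

In this section we prove Proposition \ref{soft}. Fix $T$. Constants $c$ do not
depend on $N$ or on the times in $[0,T]$.

\subsection{Strong Solutions and Self-Averaging}

Put $y=x/\sqrt N$, $w=B/\sqrt N$ and $e=\mathbf 1/\sqrt N$, and define
$\tilde y,\tilde w$ likewise. Then
\[
dy_t=dw_t+\big[F(y_t)-f'(|y_t|^2)y_t+he\big]dt,\qquad
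F(y)=-N^{-1/2}(\nabla H)(\sqrt Ny).
\]
Comparing covariances, we may take $F=F_g$, where
\[
F_g(y)=N^{-1/2}\,\nabla_y\sum_{p=1}^m\frac{a_p}{\sqrt{p!}}
\ip{g^{(p)}}{y^{\otimes p}}
\]
and the entries $g_n$ of the tensors $g^{(p)}$ are independent standard
Gaussians. Writing $F_g=\sum_ng_nF_n$, with non-random polynomial fields $F_n$,
we have
\begin{equation}\label{cov}
\sum_nF_n^i(y)F_n^j(z)=\frac1N\big[\delta_{ij}\nu'(\ip yz)+\nu''(\ip yz)z^iy^j\big].
\end{equation}
Let $\|g^{(p)}\|$ be the norm of $g^{(p)}$ as a multilinear form, and set
\[
Z=1+N^{-1/2}\max_p\|g^{(p)}\|+\sup_{t\le T}\big(|w_t|+|\tilde w_t|\big).
\]
Up to a factor $2$, each norm here is attained on a $\frac1{2m}$-net of the unit
sphere, which can be chosen with at most $(4m+1)^N$ points. A union bound, with
the reflection principle for $w$ and $\tilde w$, gives a constant $z_0$ such that
\begin{equation}\label{tail}
\mathbb P(Z>z)\le e^{-Nz^2/c}\qquad(z\ge z_0).
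\end{equation}
In particular, each exponential moment of $Z$ is bounded in $N$.

The path $y-w$ solves an ordinary differential equation with locally Lipschitz
right side, and $|F(y)|\le cZ(1+|y|)^{m-1}$. Let $d=\max(1,\frac1{2\delta})$.
Whenever $|y_t|$ exceeds a large multiple of $Z^d$, we have $|w_t|\le|y_t|/2$,
so \eqref{fcond} gives
\[
\frac12\frac d{dt}|y_t-w_t|^2\le-\frac a4|y_t|^{m+2\delta}+cZ|y_t|^m<0 .
\]
Hence \eqref{sde} has a unique solution, path by path, and
\begin{equation}\label{apriori}
\sup_{t\le T}|y_t|\le|y_0|+cZ^d .
\end{equation}

We now condition on $x_0$ and assume $|y_0|^2\le K(0)+1$. We write $X=O_*(\eta)$
if $\|X\|_{L^p}\le c_p\eta$ for every $p<\infty$, uniformly in $N$, in the times
and in such $x_0$.

On $\{Z\le z_0\}$ both replicas stay in a non-random ball $|y|^2\le\rho$. Choose
a smooth compactly supported $\zeta$ equal to $1$ on $[0,\rho]$. Let
$\vartheta_N$ be a mollification of $\zeta f'$ at scale $1/N$, with $f'$
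extended by a constant to the left of $0$. Then $|\vartheta_N-\zeta f'|\le c/N$
and $|\vartheta_N'|\le c$. The smooth drift
\[
b(y)=\zeta(|y|^2)F(y)-\vartheta_N(|y|^2)y+he
\]
satisfies $|b|+\|Db\|\le cZ$ everywhere. Let $\hat y$ solve
$d\hat y=dw+b(\hat y)dt$ with $\hat y_0=y_0$. On $\{Z\le z_0\}$, Gronwall's lemma
gives $|\hat y_t-y_t|\le c/N$. Off this event we use \eqref{tail},
\eqref{apriori} and $|\hat y_t|\le cZ$. We obtain
\begin{equation}\label{trunc}
\sup_{t\le T}|\hat y_t-y_t|=O_*(1/N),\qquad\zeta(|\hat y_t|^2)=1+O_*(1/N).
\end{equation}
From now on $y$ and $\tilde y$ denote the processes with drift $b$.

Let $A(s,u)$, $u\le s$, be the Jacobian of the flow:
$\partial_sA(s,u)=Db(y_s)A(s,u)$ and $A(u,u)=I$. Then
$\partial_uA(s,u)=-A(s,u)Db(y_u)$, so $A$ and both its derivatives have operator
norm at most $e^{cZ}=O_*(1)$. Consequently the functions
\[
R_N(s,u)=\frac1N\,\E\tr A(s,u)
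\]
are uniformly bounded and uniformly Lipschitz on $\Gamma\cap[0,T]^2$, and equal
to $1$ on the diagonal. The vector $y_s$ is a smooth function of $(g,B)$. By
variation of constants, its derivative in the direction
$(\gamma,\int_0^\cdot\eta_u\,du)$ is
\begin{equation}\label{var}
\int_0^sA(s,u)\big[\zeta(|y_u|^2)F_\gamma(y_u)+N^{-1/2}\eta_u\big]du .
\end{equation}

We use two standard Gaussian facts (see \cite[Sections 1.2 and 1.5]{Nu} and
\cite[Theorem 2.2]{P}). Let $\Phi$ be a continuously differentiable function of
$(g,B,\tilde B)$. Let $\nabla\Phi$ be its gradient for the Cameron--Martin norm,
which is $(|\gamma|^2+\int|\eta_u|^2du)^{1/2}$ for the direction above. Suppose
$\Phi$ and $|\nabla\Phi|$ have all moments.
\begin{itemize}
\item \emph{Integration by parts.} $\E[g_n\Phi]=\E[\partial_n\Phi]$, and
$\E[B^i_t\Phi]$ is the mean derivative of $\Phi$ in the direction with
$\gamma=0$ and $\eta^j_u=\delta_{ij}1_{u\le t}$.
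\item \emph{Poincar\'e inequality.} For $p\ge2$,
$\|\Phi-\E\Phi\|_{L^p}\le c_p\|\,|\nabla\Phi|\,\|_{L^p}$, where $c_p$ depends
only on $p$.
\end{itemize}
Applying the first to $\Phi=y^i_s$, using \eqref{var} and summing over $i$, gives
\begin{equation}\label{resp}
\E\ip{y_s}{w_t}=\int_0^{s\wedge t}R_N(s,u)\,du .
\end{equation}

All our observables come from the inner products $\ip{y_s}v$, where
\begin{equation}\label{test}
v\in\{e,\ w_t,\ y_t,\ \tilde y_t\}.
\end{equation}

\begin{lem}\label{self}
For $v$ as in \eqref{test}, the functions $\E\ip{y_s}v$ of $(s,t)$ are bounded
and equicontinuous. Further, $Y(s,t)=\ip{y_s}v-\E\ip{y_s}v$ satisfies
\[
Y(s,t)=O_*(N^{-1/2}),\qquad\sup_{s,t\le T}|Y(s,t)|=O_*(N^{-1/4}).
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{self}]
Since $|\zeta(|y|^2)F_\gamma(y)|\le cN^{-1/2}|\gamma|$, formula \eqref{var}
gives $|\nabla\ip{y_s}v|=O_*(N^{-1/2})$. The Poincar\'e inequality yields the
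pointwise bound on $Y$. The increments of $w$, $y$ and $\tilde y$ over a time
$\tau$ are $O_*(\tau^{1/2})$, which gives equicontinuity. It also shows that the
increment of $Y$ between points at distance $\tau$ is
$O_*(N^{-1/2}\wedge\tau^{1/2})$, hence $O_*(N^{-1/4}\tau^{1/4})$. Kolmogorov's
continuity criterion, with $p>8$, bounds the supremum.
\end{proof}

\subsection{Deriving the Limiting Equations}

The next lemma is the only computation needed.

\begin{lem}\label{key}
For $v$ as in \eqref{test},
\[
\E\ip{F(y_s)}v=\int_0^s\nu''\big(\E\ip{y_s}{y_u}\big)R_N(s,u)\,\E\ip{y_u}v\,du
+I_v+O(N^{-1/2}).
\]
Here $I_v=0$ if $v=e$ or $v=w_t$, while
$I_v=\int_0^t\nu'(\E\ip{y_s}{z_u})R_N(t,u)\,du$ if $v=z_t$ with
$z\in\{y,\tilde y\}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{key}]
Integrate by parts in each $g_n$:
\begin{equation}\label{ibp}
\E\ip{F(y_s)}v=\E\sum_n\ip{DF_n(y_s)\,\partial_ny_s}v
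+\E\sum_n\ip{F_n(y_s)}{\partial_nv}.
\end{equation}
By \eqref{var}, $\partial_ny_s=\int_0^s\zeta(|y_u|^2)A(s,u)F_n(y_u)du$. The same
holds for $\tilde y$, whose Jacobian has the same law as $A$. The vectors $e$
and $w_t$ do not depend on $g$.

For any matrix $A$ and vectors $y,z,v$, formula \eqref{cov} and its derivative
in $y$ give
\begin{align*}
\sum_n\ip{F_n(y)}{AF_n(z)}&=\nu'\,\frac{\tr A}N+\frac{\nu''\ip z{Ay}}N,\\
\sum_n\ip{DF_n(y)AF_n(z)}v&=\nu''\ip zv\frac{\tr A}N
+\frac{\nu''\ip z{Av}+\nu'''\ip zv\ip z{Ay}}N,
\end{align*}
where the derivatives of $\nu$ are evaluated at $\ip yz$. Insert these
identities in \eqref{ibp}. All the vectors, and the operator norms of the
Jacobians, are $O_*(1)$. So the last fraction in each line is $O_*(1/N)$, and
$N^{-1}\tr A=O_*(1)$. In the trace terms, \eqref{trunc} and Lemma \ref{self} let
us replace $\zeta$ by $1$ and each inner product by its mean, at a cost
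$O_*(N^{-1/2})$. The only random factor left is $N^{-1}\tr A$, whose mean is $R_N$.
\end{proof}

\begin{lem}\label{uniq}
For given initial values, the soft system and the hard system each have at most
one solution on $[0,T]$, even if \eqref{eC} is imposed only for $s>t$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{uniq}]
For two solutions, let $\Delta(s)$ be the largest difference between their
values of $M,R,C,Q$ at times in $[0,s]$. In both systems the two values of
$\mu(s)$ differ by at most $c\Delta(s)$. Hence so do the right sides of
\eqref{eM}--\eqref{eK} for $t\le s$. Integrate the equations for $M(t)$, $K(t)$
and $Q(t,t)$ from $0$, noting that $\frac d{dt}Q(t,t)=2\partial_1Q(t,t)$. Then
integrate those for $R,C,Q$ from the diagonal. This gives
$\Delta(s)\le c\int_0^s\Delta$, so $\Delta=0$.
\end{proof}

We also record that $R$ is the fundamental solution of $\cL$.

\begin{lem}\label{resolvent}
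Let $\mu$ and $\Sigma$ be continuous and let $R$ satisfy \eqref{eR}. If $\xi$ is
continuous and $U'(s)=-\mu(s)U(s)+\int_t^s\Sigma(s,u)U(u)du+\xi(s)$ for $s\ge t$,
then
\begin{equation}\label{duhamel}
U(s)=R(s,t)U(t)+\int_t^sR(s,u)\xi(u)\,du .
\end{equation}
Moreover, on $\Gamma$,
\begin{equation}\label{adjoint}
\partial_2R(s,t)=\mu(t)R(s,t)-\int_t^sR(s,u)\Sigma(u,t)\,du .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{resolvent}]
By Fubini's theorem the right side of \eqref{duhamel} solves the equation for
$U$, and by Gronwall's lemma the solution is unique. For smooth $U$ with compact
support in $(0,s)$, \eqref{duhamel} gives $\int_0^sR(s,u)(U'-\cL U)(u)du=0$.
This is the weak form of \eqref{adjoint}, whose right side is continuous.
\end{proof}

\begin{proof}[Proof of Proposition \ref{soft}]
First take non-random starting points with $|y_0|^2\to K(0)$ and
$\ip{y_0}e\to M(0)$. By the Arzel\`a--Ascoli theorem, every subsequence has a
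further one along which $R_N$ and the four means $\E\ip{y_s}v$ converge
uniformly. Call the limits $R$ and, in the order of \eqref{test}, $M,\chi,C,Q$.
The kernels $C$ and $Q$ are symmetric and non-negative definite, since
$\E\ip{y_s}{\tilde y_t}=\E\ip{\E_By_s}{\E_By_t}$. By \eqref{resp},
$\chi(s,t)=\int_0^tR(s,u)du$. The Cauchy--Schwarz inequality gives \eqref{cs}.
Also $K\le\rho$ by \eqref{trunc}, so $\vartheta_N(\E|y_s|^2)\to f'(K(s))=\mu(s)$.

Pair the identity $y_s=y_0+w_s+\int_0^sb(y_u)du$ with $v$ and take expectations.
By \eqref{trunc} and Lemmas \ref{self} and \ref{key}, the limit $U(s)$ of
$\E\ip{y_s}v$ satisfies
\[
U(s)=U(0)+\lim\E\ip{w_s}v+\int_0^s\big[\cL U(u)+\lim I_v(u)+h\lim\E\ip ev\big]du,
\]
where $I_v(u)$ is the term of Lemma \ref{key} at time $u$. For
$v=e,w_t,y_t,\tilde y_t$ respectively, $\lim\E\ip{w_s}v$ equals $0$, $s\wedge t$,
$\chi(t,s)$, $0$, and $\lim\E\ip ev$ equals $1$, $0$, $M(t)$, $M(t)$. Thus the
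choices $v=e,y_t,\tilde y_t$ give \eqref{eM}, \eqref{eC} and \eqref{eQ}. The
choice $v=w_t$ gives $\chi(s,t)=s\wedge t+\int_0^s\cL\chi(u,t)du$. For $t\le s$
this reads
\[
\int_0^t\Big[R(s,t')-1-\int_{t'}^s\cL R(u,t')\,du\Big]dt'=0 .
\]
The bracket is continuous in $t'$, so \eqref{eR} follows. By symmetry, $K'(s)$
is the sum of the two one-sided values of $\partial_1C$ at $(s,s)$, and
\eqref{eC} then gives \eqref{eK}. So every limit point solves the soft system.
By Lemma \ref{uniq}, the whole sequence of means converges. The stated
regularity follows from the equations, symmetry and \eqref{adjoint}.

Now let $x_0$ be random. The above applies to almost every realization of the
sequence of starting points, and almost surely $|y_0|^2\le K(0)+1$ for large
$N$. Given such $x_0$, Lemma \ref{self} and \eqref{trunc} show that each of
$M_N,\chi_N,C_N,Q_N$ is within $O_*(N^{-1/4})$, in the uniform norm, of the
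corresponding $\E\ip{y_s}v$. By Jensen's inequality the same holds for
$L_N=\E_BQ_N$, with $v=\tilde y_t$. Markov's inequality and the Borel--Cantelli
lemma give almost sure convergence. Finally, by \eqref{apriori} the five uniform
norms are bounded in every $L^p$, which gives convergence in $L^p$.
\end{proof}

\section{Limiting Hard Spherical Dynamics}

We need a positivity lemma and a compactness lemma.

\begin{lem}\label{pos}
If $\mu$ is continuous, $K(0)>0$ and $M(0)\ge0$, then any solution of
\eqref{eM}--\eqref{eK} is non-negative and satisfies $R(s,t)K(t)\le C(s,t)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{pos}]
Suppose there is a first time $\sigma$ at which one of $R,C,Q$ vanishes at a
point $(\sigma,t)$, $t\le\sigma$. Up to time $\sigma$, \eqref{duhamel} gives
$M\ge0$, so in each equation every term other than the one containing $\mu$ is
non-negative. Hence $K(t)$ and $Q(t,t)$ are at least
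$K(0)\exp(-2\int_0^t\mu)$. Likewise $U(s,t)\ge U(t,t)\exp(-\int_t^s\mu)>0$ for
$U=R,C,Q$ and $t\le s\le\sigma$, a contradiction. For the last claim, apply
\eqref{duhamel} to $C(\cdot,t)$ on $[t,\infty)$, for which $\xi\ge0$.
\end{proof}

\begin{lem}\label{compact}
Consider solutions of \eqref{eM}--\eqref{eK} on $[0,T]$ with common $h$ and
initial values, continuous multipliers $\mu_n$, and parameters $k_n\to k$ and
$\nu_n\to\nu$ (as polynomials of degree at most $m$). Suppose
$M_n,R_n,C_n,Q_n,\mu_n$ are uniformly bounded and $K_n\to r>0$. Then they
converge uniformly to the unique solution of the hard system with parameters
$r,k,\nu$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{compact}]
By the equations, symmetry and \eqref{adjoint}, the solutions are uniformly
Lipschitz (on $\Gamma$, in the case of $R_n$). Along a subsequence they converge
uniformly, and $\mu_n$ converges weakly in $L^2$ to some $\mu$. This suffices to
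pass to the limit in the integrated equations. Since $K\equiv r$, \eqref{eK}
gives $\mu=S/r$ almost everywhere. So every limit point solves the hard system,
and Lemma \ref{uniq} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
Proposition \ref{soft}, with non-random starting points, provides the solution
for $f_L$. As long as $s\le T$ and $K$ has stayed in $[r/2,2r]$, Lemma \ref{pos}
and Proposition \ref{soft} give $0\le C,Q\le2r$, $0\le M\le\sqrt{2r}$ and
$0\le R\le4$. In the equation
\[
(K-r)'=-4LK\,(K-r)+\big[2S-2Kf_0'(K)\big]
\]
the bracket is then bounded independently of $L$, while $4LK\ge2Lr$. Hence
$|K-r|\le c/L$. For large $L$ this keeps $K$ inside $[r/2,2r]$ up to time $T$,
and it bounds $\mu=2L(K-r)+f_0'(K)$. Lemma \ref{compact} gives the convergence.
Non-negative definiteness, \eqref{cs} and the inequalities of Lemma \ref{pos}
pass to the limit and yield the stated bounds. Regularity follows as before.
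\end{proof}

\section{Convergence to the Pure Spin Model}

\begin{proof}[Proof of Theorem \ref{pure}]
By a change of variables, the rescaled functions solve the hard system with
radius $1$, field $h$, $k=r^{-m/2}$ and mixture $r^{-m}\nu(rx)$. This mixture
tends to $a_m^2x^m/m!$. By Theorem \ref{hard} the four functions take values in
$[0,1]$, so $\mu=S$ is bounded on $[0,T]$, uniformly in $r\ge1$. Now apply Lemma
\ref{compact}.
\end{proof}

\section{FDT Regime}

Let $\lambda=\frac12+h$. Replacing each time $s$ by $s/\lambda$ turns the hard
system with parameters $(k,h,\nu)$ into the one with parameters
$(k/\lambda,h/\lambda,\nu/\lambda^2)$. We work in these units until the final
proof. Writing $\kappa=k/2$, we then have
\[
\kappa+h=1,\qquad \mu=\kappa+hM+I,\qquad I(s)=\int_0^s\psi(C(s,u))R(s,u)\,du,
\]
and \eqref{region} becomes
\[
\eps:=\psi(1)+\psi'(1)\le10^{-4}.
\]
The number $\eps$ bounds $\nu',\nu'',\nu''',\psi$ and $\psi'$ on $[0,1]$. By
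Theorem \ref{hard}, the functions $M,R,C,Q$ take values in $[0,1]$.

\subsection{Exponential Bound on the Response}

\begin{lem}\label{bounds}
For all $s\ge1$,
\begin{equation}\label{good}
\tfrac25\le\kappa+hM(s)\le\mu(s)\le2,\qquad
X(s):=\int e^{(s-u)/5}R(s,u)\,du\le10 .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{bounds}]
Let $\sigma\le\infty$ be the first time at which $X=10$. Since $R\le1$, we have
$\sigma>1$. Up to time $\sigma$ we have $\mu\le1+10\eps\le2$, hence $M'\ge h-2M$.
For $1\le s\le\sigma$ this gives $M(s)\ge\frac h2(1-e^{-2})\ge\frac25h$, and so
\[
\kappa+hM(s)\ge1-h+\tfrac25h^2\ge\tfrac25 .
\]
By \eqref{eR} and Fubini's theorem,
\[
X'(s)=1+\big(\tfrac15-\mu(s)\big)X(s)+\int_0^se^{(s-u)/5}\Sigma(s,u)X(u)\,du .
\]
If $\sigma$ were finite, then $\Sigma\le\eps R$ would give
$X'(\sigma)\le1-2+100\eps<0$, which is impossible.
\end{proof}

\subsection{Entire Solutions}

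An \emph{entire solution} is a quadruple $(M,R,C,Q)$ of continuous
$[0,1]$-valued functions of real times, with $R$ defined for $s\ge t$, such that:
\begin{itemize}
\item $C$ is symmetric and $C(t,t)=R(t,t)=1$;
\item \eqref{eM}, \eqref{eR}, \eqref{eQ}, and \eqref{eC} for $s>t$, hold with
$\mu=\kappa+hM+I$, where all integrals from $0$ now start at $-\infty$;
\item \eqref{good} holds for every real $s$.
\end{itemize}
We do not require $Q$ to be symmetric.

\begin{lem}\label{entire}
There is at most one entire solution.
\end{lem}

\begin{proof}[Proof of Lemma \ref{entire}]
Take two entire solutions, mark the second by bars, and write $\delta$ for
differences. With $\|\cdot\|$ the supremum norm, let
\[
\Delta=\max\Big\{\|\delta M\|,\ \|\delta C\|,\ \|\delta Q\|,\
\sup_s\int_{-\infty}^s|\delta R(s,u)|\,du\Big\}<\infty .
\]
The integral $I$, and each integral in \eqref{eM}, \eqref{eC} and \eqref{eQ},
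has the form $\int pR$ with $0\le p\le\eps$ and $|\delta p|\le2\eps\Delta$. As
$\int R\le10$, it is at most $10\eps$, and its difference is at most
$21\eps\Delta$ in absolute value.

We use the following elementary fact. If $U'=-aU+\xi$ with $a\ge\frac25$, and
$U$ either is bounded on $\R$ or starts from zero, then
$\|U\|\le\frac52\|\xi\|$. First,
\[
\delta M'=-(\kappa+hM+h\bar M)\,\delta M+\delta\Big(\int\Sigma M-IM\Big),
\]
and the last term is at most $52\eps\Delta$ in absolute value. Hence
$\|\delta M\|\le130\eps\Delta$ and $\|\delta\mu\|\le151\eps\Delta$.

Next, for $U=C$ or $Q$ we have $\partial_1\delta U=-\mu\,\delta U+\xi$, with
$|\xi|\le\|\delta\mu\|+\|\delta M\|+42\eps\Delta$. The function $\delta C$ is
symmetric and vanishes on the diagonal, and $\delta Q(\cdot,t)$ is bounded on
$\R$. So $\|\delta C\|$ and $\|\delta Q\|$ are at most $808\eps\Delta$.

Finally, $\partial_1\delta R=-\mu\,\delta R+\xi$, where
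\[
\xi(s,t)=-\delta\mu(s)\bar R(s,t)+\delta\int_t^s\Sigma(s,u)R(u,t)\,du .
\]
Since $\int|\delta\Sigma(s,u)|du\le11\eps\Delta$, Fubini's theorem gives
$\int_{-\infty}^s|\xi(s,t)|dt\le(1510+110+10)\eps\Delta$. Integrating the bound
$|\delta R(s,t)|\le\int_t^se^{-2(s-u)/5}|\xi(u,t)|du$ over $t$, we get
$\int|\delta R(s,t)|dt\le4075\eps\Delta$. Altogether
$\Delta\le4075\eps\Delta\le\Delta/2$, so $\Delta=0$.
\end{proof}

\begin{prop}\label{stationary}
As $T\to\infty$, the shifts of $(M,R,C,Q)$ by $T$ in all time variables converge
locally uniformly to an entire solution. In this solution $M$ and $Q$ are
constant, and $R$ and $C$ depend only on $s-t$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{stationary}]
By Lemma \ref{bounds}, the right sides of \eqref{eM}--\eqref{eQ} and
\eqref{adjoint} are bounded uniformly in time. So the shifts are uniformly
Lipschitz, and they are relatively compact. By \eqref{good},
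$\int_{u<s-\tau}R(s,u)du\le10e^{-\tau/5}$, so we may pass to the limit in the
integrals. Every limit point is therefore an entire solution, and Lemma
\ref{entire} gives convergence.

A shift of an entire solution is an entire solution, so the limit is invariant
under shifts. Given this, replacing $Q(s,t)$ by $Q(s+\tau,t)$ and keeping
$M,R,C$ again produces an entire solution. Hence $Q$ is constant.
\end{proof}

\subsection{Identifying the FDT Solution}

From now on $M$, $Q$, $R(\tau)$ and $C(\tau)=C(-\tau)$ denote this limit. Put
$\Sigma=\nu''(C)R$, $\hat R=\int_0^\infty R$ and $\hat\Sigma=\int_0^\infty\Sigma$.
For $\tau>0$ the equations read
\begin{align}
0&=(\hat\Sigma-\mu)M+h,\qquad\qquad
0=(\hat\Sigma-\mu)Q+\nu'(Q)\hat R+hM,\label{sMQ}\\
R'(\tau)&=-\mu R(\tau)+\int_0^\tau\Sigma(u)R(\tau-u)\,du,\label{sR}\\
C'(\tau)&=-\mu C(\tau)+\int_0^\infty\big[\Sigma(u)C(\tau-u)
+\nu'(C(\tau+u))R(u)\big]du+hM,\label{sC}
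\end{align}
where $\mu=\kappa+hM+\int_0^\infty\psi(C)R$.

\begin{lem}\label{relation}
$C'=-\kappa R$ on $(0,\infty)$, and $R$ decays exponentially.
\end{lem}

\begin{proof}[Proof of Lemma \ref{relation}]
The function $V=C'+\kappa R$ is bounded, and $V(0+)=0$ by \eqref{sC} and the
formula for $\mu$. Since $C$ is Lipschitz, we may differentiate \eqref{sC} under
the integral. As $C'$ is odd, this gives
\begin{multline*}
C''(\tau)=-\mu C'(\tau)+\int_0^\tau\Sigma(u)C'(\tau-u)\,du\\
+\int_0^\infty\nu''(C(\tau+u))\big[C'(\tau+u)R(u)-R(\tau+u)C'(u)\big]du .
\end{multline*}
The bracket does not change when $C'$ is replaced by $V$. Adding $\kappa$ times
\eqref{sR}, we find $|V'+\mu V|\le30\eps\|V\|$. Hence $\|V\|\le75\eps\|V\|$, and
$V=0$. Finally, $R'\ge-2R$ and \eqref{good} give
$R(\tau)\le e^2\int_\tau^{\tau+1}R\le10e^{2-\tau/5}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FDT}]
Return to the original units, in which $\kappa=\frac12$. Equations
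\eqref{sMQ}--\eqref{sC} keep their form, and now $R=-2C'$,
$\hat R\le10/\lambda$ and $\nu''(1)\le\eps\lambda^2$. By Lemma \ref{relation},
$C$ decreases exponentially fast to a limit $q\in[0,1)$, and
\[
\hat R=2(1-q),\qquad\hat\Sigma=2\big(\nu'(1)-\nu'(q)\big).
\]
Integrating \eqref{sR} over $(0,\infty)$ gives $\mu-\hat\Sigma=1/\hat R$. So
$M=h\hat R=2h(1-q)$ by \eqref{sMQ}.

The second equation of \eqref{sMQ}, and the limit $\tau\to\infty$ of \eqref{sC},
say that both $Q$ and $q$ are fixed points of $x\mapsto\hat R^2(\nu'(x)+h^2)$.
On $[0,1]$ this map has slope at most $100\eps<1$. Hence $Q=q$, and $q$ solves
\eqref{fdtQ}.

Next, $\phi(C(0))=1/\hat R+\hat\Sigma=\mu$ and $(\phi\circ C)'=-\Sigma$. Thus
\eqref{sR} says that
\[
R(\tau)+\int_0^\tau\phi(C(u))R(\tau-u)\,du
\]
has derivative zero. Its value at $0$ is $1$, so substituting $R=-2C'$ shows
that $C$ solves \eqref{fdtC}.

It remains to check the two uniqueness claims. The difference $U$ of two
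solutions of \eqref{fdtC} satisfies $|U'(s)|\le c\int_0^s|U'|$ on bounded
intervals, so it vanishes. Any root $x\in[0,1]$ of \eqref{fdtQ} has $x<1$ and
$2h(1-x)\le1$. It therefore lies in the interval on which
$(1-x)^{-1}\ge\max(1,2h)\ge\lambda$. On that interval the function
$x(1-x)^{-2}-4\nu'(x)$ has derivative at least $\lambda^2(1-4\eps)>0$, so it
takes the value $4h^2$ only once. Together with Proposition \ref{stationary},
this proves the theorem.
\end{proof}

\end{document}
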